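\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\HH}{\textup{H}}
\newcommand{\KU}{\textup{KU}}
\newcommand{\Ktop}{\textup{K}^{\textup{top}}}
\newcommand{\Db}{\textup{\textbf{D}}^b}
\newcommand{\AUT}{\textup{\textbf{Aut}}}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ob}{ob}
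\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\defi}[1]{\textbf{\emph{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The Euler characteristic and group actions]{The Euler characteristic and group actions on derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article bounds the obstruction to lifting a finite group $G$ of derived autoequivalences to a group action. For any smooth projective complex variety, the obstruction class in $\HH^3(G,\bc^\times)$ is annihilated by the topological Euler characteristic, and every order allowed by this relation occurs. The bound extends to connected admissible subcategories, and it equals $24$ for K3 surfaces and for the Kuznetsov components of cubic and Gushel--Mukai fourfolds. If the odd Betti numbers vanish, a normal subgroup of bounded index always acts.
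\end{abstract}

\maketitle

\section{Introduction}
This article studies the lifting problem for finite groups of derived autoequivalences, in the form given to it by Beckmann--Oberdieck \cite{BO23} and Bayer--Perry \cite{BP23}.

A homomorphism $\rho\colon G\rightarrow\Aut(\Db(X))$ specifies functors only up to isomorphism. To form an equivariant category one needs an \emph{action}, that is, an associative system of isomorphisms $\rho(g)\circ\rho(h)\cong\rho(gh)$. Such a system exists exactly when an \emph{obstruction class}
$$\ob(\rho)\in\HH^3(G,\bc^\times)$$
vanishes. The class can be non-zero, already for an involution on the derived category of an elliptic curve \cite{BO23}.

The usual way to prove its vanishing is to exhibit a simple object fixed by $G$, see \cite{BO23}. This requires geometric knowledge of the autoequivalences, typically through an invariant stability condition and the fixed points on a moduli space. Without such knowledge, the only general bound we are aware of is that $|G|$ annihilates $\ob(\rho)$. This leaves open whether the order of $\ob(\rho)$ is controlled by $X$ alone. We show that the Euler characteristic controls it, and that the resulting bound is optimal.

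\subsection{The order of the obstruction class}
A dg category $\cD$ is called \emph{connected} if $\Hoch^0(\cD)=\bc$ and $\Hoch^i(\cD)=0$ for $i<0$. We use the topological K-theory of Blanc \cite{Bla16} to define its Euler characteristic.

\begin{definition}
A dg category $\cD$ is \defi{topologically finite} if the groups $\Ktop_0(\cD)$ and $\Ktop_1(\cD)$ are finitely generated. Its \defi{Euler characteristic} is then
$$\chi(\cD):=\rank\Ktop_0(\cD)-\rank\Ktop_1(\cD).$$
\end{definition}

For a smooth projective variety $X$, the category $\Db(X)$ is connected, all its admissible subcategories are topologically finite, and $\chi(\Db(X))$ is the topological Euler characteristic $\chi(X)$.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $\cD$ be a connected and topologically finite dg category. Then
$$\chi(\cD)\cdot\ob(\rho)=0$$
for every finite group $G$ and every homomorphism $\rho\colon G\rightarrow\Aut(\cD)$. In particular, $\rho$ lifts to an action whenever $|G|$ is prime to $\chi(\cD)$.
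\end{theorem}

There is no further relation between the two numbers.

\begin{theorem}[Theorem \ref{sharp}]\label{intro-sharp}
Let $n\geq1$ and $e$ be integers. There is a smooth projective variety $X$ with $\chi(X)=e$ and a finite subgroup of $\Aut(\Db(X))$ whose obstruction class has order $n$ if and only if $n$ divides $e$.
\end{theorem}

\begin{remark}
These theorems determine the possible orders. They do not compute the class $\ob(\rho)$ for a given $\rho$. We also make no claim about smooth and proper dg categories for which topological finiteness is unknown.
\end{remark}

\subsection{Categories without odd cohomology}
More can be said when the odd part of the topological K-theory is small. The next statement applies to every smooth projective variety whose odd Betti numbers vanish, and its conclusion fails for every elliptic curve.

\begin{theorem}[Theorem \ref{index}]\label{intro-index}
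Let $\cD$ be connected and topologically finite, with $\Ktop_1(\cD)$ finite and $\Ktop_0(\cD)$ infinite. Then there is a constant $J$ such that every finite subgroup of $\Aut(\cD)$ has a normal subgroup of index at most $J$ which lifts to an action.
\end{theorem}

If $\Ktop_1(\cD)=0$ and $\Ktop_0(\cD)$ is torsion-free, then the rank of every $G$-equivariant direct summand of $\Ktop_0(\cD)$ annihilates $\ob(\rho)$, see Proposition \ref{summand}. For K3 surfaces this gives a criterion which involves only the Mukai lattice.

\begin{corollary}[Corollary \ref{K3}]\label{intro-K3}
Let $\cD$ be the derived category of a K3 surface, or the Kuznetsov component of a cubic or Gushel--Mukai fourfold. Then $24\cdot\ob(\rho)=0$ for every finite group of autoequivalences. An autoequivalence of prime order $p$ generates an action, except possibly when $p\in\{2,3\}$ and the Mukai lattice is a projective $\bz[\bz/p]$-module.
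\end{corollary}

\begin{remark}
The group is not assumed to be symplectic or to fix a stability condition. Under these two assumptions, Huybrechts \cite{Hu16} relates the groups on a K3 surface to subgroups of the Conway group $\textup{Co}_0$. Our bound agrees with the computation $\HH^3(\textup{Co}_0,\bc^\times)\cong\bz/24$ of Johnson-Freyd and Treumann \cite{JT20}.
\end{remark}

\subsection{The missing determinant}
The model for Theorem \ref{intro-main} is Schur's observation that the class in $\HH^2(G,\bc^\times)$ of a projective representation is annihilated by the dimension, which is proved by taking determinants. One degree higher, the spectrum $\Ktop(\cD)$ is a representation of $G$ over the complex K-theory spectrum $\KU$, twisted by $\ob(\rho)$. Twists of this kind are studied by Lind, Sati and Westerland \cite{LSW20}.

Schur's proof does not carry over. Ausoni, Dundas and Rognes \cite{ADR08} show that there is no determinant for matrices over the connective K-theory spectrum, and Kragh \cite{Kr13} constructs one only in the presence of an orientation. We measure the failure by a characteristic class $c(\Lambda)\in\HH^4(G,\bz)$ of $G$-lattices $\Lambda$, and we prove that this class is zero when $G$ is finite. The reason is the theorem of Ritter and Segal \cite{Ri72,Se72} on rational representations of $p$-groups. A second step removes the odd part and the torsion of $\Ktop_*(\cD)$ by attaching free cells.

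\subsection{Organization}
Section \ref{sec-prelim} collects what we need on obstruction classes, topological K-theory and $k$-invariants. Section \ref{sec-class} defines the class $c(\Lambda)$ and proves its vanishing. Theorems \ref{intro-main} and \ref{intro-sharp} are proved in Section \ref{sec-order}, and the results of \S1.2 in Section \ref{sec-even}.

\subsection{Conventions}
Varieties are irreducible and defined over $\bc$. A dg category is small, $\bc$-linear, pretriangulated and idempotent complete. Spaces, spectra and dg categories are regarded as objects of the corresponding $\infty$-categories. The space of automorphisms of an object is written $\AUT(-)$, and its group of components is $\Aut(-)$. The group $G$ is always finite, and a $G$-lattice is a $\bz[G]$-module which is free of finite rank over $\bz$. Cohomology groups are written additively.

\section{Group Actions and Topological K-theory}\label{sec-prelim}
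This section fixes the notation and states the results quoted later.

\subsection{Postnikov invariants}\label{sec-postnikov}
Let $m\geq2$ and let $Y$ be a connected pointed space with $\pi_i(Y)=0$ for $1<i<m$. The fibration $\tau_{\leq m}Y\rightarrow B\pi_1(Y)$ is classified by the $k$-invariant
$$k(Y)\in\HH^{m+1}(\pi_1(Y),\pi_m(Y)),$$
which is the transgression of the fundamental class of the fiber $K(\pi_m(Y),m)$. A map $f\colon Y\rightarrow Y'$ between two such spaces satisfies
\begin{equation}\label{naturality}
\pi_1(f)^*k(Y')=\pi_m(f)_*k(Y).
\end{equation}
A map $BG\rightarrow B\pi_1(Y)$ lifts to $\tau_{\leq m}Y$ exactly when it pulls $k(Y)$ back to zero.

Let $F\rightarrow B\rightarrow BG$ be a fibration with $F$ simply connected, and let $V$ be a $G$-module with $\HH^2(F,V)=0$. The Serre spectral sequence gives an exact sequence
\begin{equation}\label{serre}
\HH^3(B,V)\longrightarrow\HH^3(F,V)^G\stackrel{\tau}{\longrightarrow}\HH^4(G,V).
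\end{equation}
The transgression $\tau$ is natural in $V$ and under maps of such fibrations over $BG$.

We write $\delta$ for the Bockstein homomorphism of $0\rightarrow\bz\rightarrow\bc\rightarrow\bc^\times\rightarrow0$. It commutes with transgression up to sign. Since $G$ is finite, it is an isomorphism from $\HH^3(G,\bc^\times)$ to $\HH^4(G,\bz)$.

\subsection{The obstruction class}
Let $\cD$ be a connected dg category. By To\"en \cite{To07}, the space $B\AUT(\cD)$ has $\pi_1=\Aut(\cD)$, $\pi_2=\Hoch^0(\cD)^\times=\bc^\times$, and no higher homotopy groups. The action of $\pi_1$ on $\pi_2$ is trivial because the functors are $\bc$-linear. The map
\begin{equation}\label{scalars}
B\AUT(\Perf(\bc))\longrightarrow B\AUT(\cD),\qquad\cA\mapsto\cA\otimes\cD
\end{equation}
induces the identity of $\bc^\times$ on $\pi_2$.

\begin{definition}[{\cite[Section 3]{BP23}, see also \cite{BO23}}]
An \defi{action} of $G$ on $\cD$ is a pointed map $BG\rightarrow B\AUT(\cD)$. The \defi{obstruction class} of a homomorphism $\rho\colon G\rightarrow\Aut(\cD)$ is $\ob(\rho):=\rho^*k(B\AUT(\cD))$.
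\end{definition}

Thus $\rho$ lifts to an action if and only if $\ob(\rho)=0$. To obtain a cocycle, choose functors $\Phi_g$ representing $\rho(g)$ and isomorphisms $\Phi_g\Phi_h\cong\Phi_{gh}$. The ratio of the two resulting isomorphisms $\Phi_g\Phi_h\Phi_k\cong\Phi_{ghk}$ represents $\pm\ob(\rho)$. The cyclic case is classical.

\begin{lemma}\label{cyclic}
Let $\Phi$ be an autoequivalence of $\cD$ with an isomorphism $\theta\colon\id\rightarrow\Phi^n$, and define $\zeta\in\bc^\times$ by $\Phi\theta=\zeta\cdot\theta\Phi$. Then the obstruction class of $\bz/n\rightarrow\Aut(\cD)$, $1\mapsto\Phi$, has the same order as $\zeta$.

\begin{proof}
Naturality of $\theta$ gives $\Phi^n\theta=\theta\Phi^n$, so $\zeta^n=1$. Take $\Phi_i=\Phi^i$ for $0\leq i<n$. When $i+j\geq n$, identify $\Phi^{i+j}$ with $\Phi^{i+j-n}$ by applying $\theta^{-1}$ to the leftmost $n$ factors. In the two reductions of $\Phi_i\Phi_j\Phi_k$, every $\theta^{-1}$ is applied at the left end, with one exception: if $j+k\geq n$, the reduction of $\Phi_j\Phi_k$ takes place after $i$ factors. The cocycle is therefore $(i,j,k)\mapsto\zeta^{\pm i\lfloor(j+k)/n\rfloor}$. This formula defines the standard isomorphism $\mu_n\cong\HH^3(\bz/n,\bc^\times)$.
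\end{proof}
\end{lemma}

\subsection{Topological K-theory}
The functor below is constructed from algebraic K-theory by topological realization and inversion of the Bott element. It inherits its lax monoidal structure from that of algebraic K-theory \cite{BGT14}.

\begin{theorem}[Blanc \cite{Bla16}]\label{blanc}
There is a lax symmetric monoidal functor $\Ktop$ from dg categories to spectra, with a natural map $\textup{K}\rightarrow\Ktop$, such that:
\begin{enumerate}
\item $\Ktop(\Perf(\bc))\simeq\KU$, and $\textup{K}(\bc)\rightarrow\KU$ is the usual comparison map;
\item $\Ktop(\Db(X))$ is the complex K-theory spectrum of $X(\bc)$ for every smooth projective variety $X$;
\item $\Ktop$ sends semiorthogonal decompositions to direct sums.
\end{enumerate}
\end{theorem}

In particular $\Ktop$ takes values in $\KU$-modules. We call a $\KU$-module $M$ \emph{finite} if $\pi_0M$ and $\pi_1M$ are finitely generated. Such a module is a finite sum of shifts of $\KU$ and of modules $\KU/m$. We call it \emph{even free} if moreover $\pi_1M=0$ and $\pi_0M$ is torsion-free.

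\begin{theorem}[Anderson--Hodgkin \cite{AH68}]\label{AH}
The reduced complex K-theory of $K(A,2)$ vanishes in all degrees for every finite abelian group $A$.
\end{theorem}

\section{A Characteristic Class of Lattices}\label{sec-class}
No dg category appears in this section. We attach a class in degree four to every $G$-lattice and show that its trace is zero.

\subsection{The definition}
Let $\Lambda$ be a $G$-lattice, and let $\KU\Lambda$ be an even free $\KU$-module with $\pi_0=\Lambda$. Its endomorphism spectrum has homotopy groups $\End(\Lambda)$ in even degrees and zero in odd degrees. Hence
$$Y_\Lambda:=B\AUT_{\KU}(\KU\Lambda)$$
has $\pi_1=\GL(\Lambda)$, $\pi_2=0$ and $\pi_3=\End(\Lambda)$, where $\pi_1$ acts by conjugation.

\begin{definition}
Let $\kappa(\Lambda)\in\HH^4(G,\End(\Lambda))$ be the pullback of $k(Y_\Lambda)$ along $G\rightarrow\GL(\Lambda)$. For a central element $z\in G$, let
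$$c_z(\Lambda)\in\HH^4(G,\bz)$$
be the image of $\kappa(\Lambda)$ under the $G$-invariant map $f\mapsto\tr(zf)$. We put $c:=c_1$.
\end{definition}

\begin{lemma}\label{kappa-zero}
One has $\kappa(\Lambda)=0$ in each of the following cases:
\begin{enumerate}
\item $\Lambda=\bz[S]$ for a finite $G$-set $S$;
\item $G$ is a $p$-group and $\Lambda\otimes\bz_{(p)}$ is a free $\bz_{(p)}[G]$-module;
\item $G$ has odd order.
\end{enumerate}

\begin{proof}
(1) The group $G$ acts on $\KU\wedge S_+$, so $BG\rightarrow B\GL(\Lambda)$ lifts to $Y_\Lambda$.

(2) The group $\HH^4(G,\End(\Lambda))$ is $p$-primary, so it equals $\HH^4(G,\End(\Lambda)\otimes\bz_{(p)})$. The module $\Lambda^\vee\otimes\Lambda\otimes\bz_{(p)}$ is free over $\bz_{(p)}[G]$ and has no higher cohomology.

(3) Let $r=\rank\Lambda$ and let $\bs$ be the sphere spectrum. The space $W=B\AUT(\bs^{\oplus r})$ has $\pi_1=\GL_r(\bz)$. Its $\pi_2$ and $\pi_3$ are finite $2$-groups, because $\pi_1\bs=\pi_2\bs=\bz/2$. They have no higher $G$-cohomology, so $BG\rightarrow B\GL_r(\bz)$ lifts to $\tau_{\leq3}W$. Extension of scalars maps $\tau_{\leq3}W$ to $\tau_{\leq3}Y_\Lambda$ over $B\GL_r(\bz)$.
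\end{proof}
\end{lemma}

\begin{lemma}\label{additive}
For an exact sequence $0\rightarrow\Lambda'\rightarrow\Lambda\rightarrow\Lambda''\rightarrow0$ of $G$-lattices one has
$$c_z(\Lambda)=c_z(\Lambda')+c_z(\Lambda'').$$
If $\Lambda=\Lambda'\oplus\Lambda''$ as $G$-lattices, then $\kappa(\Lambda)$ is the block sum of $\kappa(\Lambda')$ and $\kappa(\Lambda'')$.

\begin{proof}
Realize the inclusion by a map $u\colon\KU\Lambda'\rightarrow\KU\Lambda$, and view $u$ as an object in the category of arrows of $\KU$-modules. Its endomorphism spectrum is
$$\End(\KU\Lambda')\times_{\Hom(\KU\Lambda',\KU\Lambda)}\End(\KU\Lambda).$$
The restriction $\End(\Lambda)\rightarrow\Hom(\Lambda',\Lambda)$ is surjective, so this spectrum has no odd homotopy, and its even homotopy groups are
$$\mathfrak{p}=\{f\in\End(\Lambda)\mid f(\Lambda')\subset\Lambda'\}.$$
Thus $B\AUT(u)$ has $\pi_1=\mathfrak{p}^\times$, $\pi_2=0$ and $\pi_3=\mathfrak{p}$. Let $\xi\in\HH^4(G,\mathfrak{p})$ be the pullback of its $k$-invariant.

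Taking the source, the target and the cofiber of $u$ gives maps from $B\AUT(u)$ to $Y_{\Lambda'}$, $Y_\Lambda$ and $Y_{\Lambda''}$. By \eqref{naturality}, the three classes $\kappa$ are the images of $\xi$ under the natural maps from $\mathfrak{p}$ to $\End(\Lambda')$, $\End(\Lambda)$ and $\End(\Lambda'')$. The first claim follows, since
$$\tr(zf|\Lambda)=\tr(zf|\Lambda')+\tr(zf|\Lambda'')$$
for $f\in\mathfrak{p}$. The second claim is \eqref{naturality} for the direct sum map $Y_{\Lambda'}\times Y_{\Lambda''}\rightarrow Y_\Lambda$.
\end{proof}
\end{lemma}

\subsection{The vanishing of the trace}
The finiteness of $G$ enters through the following result.

\begin{theorem}[Ritter \cite{Ri72}, Segal \cite{Se72}]\label{RS}
Let $G$ be a $p$-group and let $V$ be a finite-dimensional $\bq[G]$-module. Then $V\oplus\bq[S]\cong\bq[T]$ for some finite $G$-sets $S$ and $T$.
\end{theorem}

\begin{proposition}\label{vanishing}
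Let $z\in G$ be central. Assume that $z=1$, or that $G$ is a $p$-group, or that $G$ has odd order. Then $c_z(\Lambda)=0$ for every $G$-lattice $\Lambda$.

\begin{proof}
The case of odd order is Lemma \ref{kappa-zero}~(3). The class $c(\Lambda)$ commutes with restriction to subgroups, and a class in $\HH^4(G,\bz)$ is zero once it is zero on all Sylow subgroups. So the case $z=1$ follows from the case of $p$-groups, which we now treat.

We claim that $c_z(\Lambda')=c_z(\Lambda)$ for a $G$-sublattice $\Lambda'\subset\Lambda$ of finite index. By induction on the index, we may assume that $Q=\Lambda/\Lambda'$ is a simple $G$-module. There is an exact sequence
$$0\rightarrow P_1\rightarrow P_0\rightarrow Q\rightarrow0$$
in which $P_0$ and $P_1$ are $G$-lattices with $\kappa(P_0)=0$ and $\kappa(P_1)=0$. Indeed, if $pQ=0$, then $Q$ is the trivial module $\bz/p$, and $P_0=P_1=\bz$ will do by Lemma \ref{kappa-zero}~(1). Otherwise $|Q|$ is prime to $p$. We then take $P_0=\bz[G]$, so that $P_1\otimes\bz_{(p)}=\bz_{(p)}[G]$ and Lemma \ref{kappa-zero}~(2) applies to both lattices.

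The fiber product $\Gamma=\Lambda\times_QP_0$ is a $G$-lattice with exact sequences
$$0\rightarrow\Lambda'\rightarrow\Gamma\rightarrow P_0\rightarrow0,\qquad0\rightarrow P_1\rightarrow\Gamma\rightarrow\Lambda\rightarrow0.$$
Lemma \ref{additive} gives $c_z(\Lambda')=c_z(\Gamma)=c_z(\Lambda)$, as claimed.

By Theorem \ref{RS}, some $\Lambda\oplus\bz[S]$ contains a copy of some $\bz[T]$ with finite index. Therefore $c_z(\Lambda)=c_z(\bz[T])-c_z(\bz[S])=0$.
\end{proof}
\end{proposition}

\section{The Order of the Obstruction Class}\label{sec-order}
In \S\S4.1--4.3 we fix a connected and topologically finite dg category $\cD$ and a homomorphism $\rho\colon G\rightarrow\Aut(\cD)$. We put
$$a:=\delta(\ob(\rho))\in\HH^4(G,\bz).$$
This class has the same order as $\ob(\rho)$.

\subsection{Twisted representations}\label{sec-twisted}
Let $\mu\subset\bc^\times$ be the subgroup of order $|G|$. Since $|G|\cdot\ob(\rho)=0$, the class $\ob(\rho)$ is the image of some $\alpha\in\HH^3(G,\mu)$. Let
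$$F=K(\mu,2)\stackrel{i}{\longrightarrow}B\longrightarrow BG$$
be the fibration with $k$-invariant $\alpha$. By the choice of $\alpha$, there is a map $B\rightarrow B\AUT(\cD)$ which induces $\rho$ on $\pi_1$ and the inclusion $\mu\subset\bc^\times$ on $\pi_2$.

Let $\iota\in\HH^2(F,\bc^\times)$ be the class of this inclusion. Then $\lambda:=\delta(\iota)$ generates the cyclic group $\HH^3(F,\bz)$. For every lattice $V$ one has $\HH^2(F,V)=\Hom(\mu,V)=0$, so \eqref{serre} is available. As $\iota$ transgresses to $\ob(\rho)$, we get
\begin{equation}\label{transgression}
\tau(\lambda)=\pm a.
\end{equation}

A \emph{local system} on a space will mean a functor from that space to $\KU$-modules. The inclusion $\mu\subset\bc^\times$ defines a map $F\rightarrow B\AUT(\Perf(\bc))$. Applying $\Ktop$ gives an invertible local system $\sL$ on $F$ with fiber $\KU$. Its classifying map lifts to the universal cover $U$ of $B\AUT_{\KU}(\KU)$. The space $U$ is $2$-connected and has $\tau_{\leq3}U=K(\bz,3)$.

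\begin{lemma}\label{line}
The composite $F\rightarrow U\rightarrow K(\bz,3)$ is the class $\pm\lambda$.

\begin{proof}
Evaluation at the unit identifies $\Omega U$ with the component $\{1\}\times B\textup{U}$ of $\Omega^\infty\KU$, and the map $\Omega U\rightarrow K(\bz,2)$ is the first Chern class up to sign. By Theorem \ref{blanc}~(1), the map $B\mu=\Omega F\rightarrow\Omega U$ classifies the line bundle of the character $\mu\subset\bc^\times$. Its first Chern class is the Bockstein of this character, which is the cohomology suspension of $\pm\lambda$. Finally, the suspension $\HH^3(F,\bz)\rightarrow\HH^2(B\mu,\bz)$ is injective: both groups are cyclic of order $|\mu|$, and $\lambda$ is sent to a generator.
\end{proof}
\end{lemma}

\begin{definition}
A \defi{twisted representation} is a local system $\sM$ on $B$ such that $i^*\sM\simeq\sL\otimes M$ for some finite $\KU$-module $M$. The homotopy groups of its fiber are $G$-modules, and we denote them by $\pi_k\sM$.
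\end{definition}

\begin{example}\label{geometric}
Applying $\Ktop$ to $B\rightarrow B\AUT(\cD)$ gives a local system $\sM_\cD$, with $\pi_k\sM_\cD=\Ktop_k(\cD)$ as $G$-modules. It is a twisted representation. Indeed, a pointed map from $F$ to $B\AUT(\cD)$ is determined up to homotopy by its effect on $\pi_2$, so the restriction to $F$ factors through \eqref{scalars}. The map
$$\Ktop(\cA)\otimes_{\KU}\Ktop(\cD)\longrightarrow\Ktop(\cA\otimes\cD)$$
is natural in $\cA$ and is an equivalence when $\cA\simeq\Perf(\bc)$. It therefore identifies $\sL\otimes\Ktop(\cD)$ with $i^*\sM_\cD$.
\end{example}

\begin{example}\label{free}
The map $i$ is a Galois covering with group $G$. Let $i_!$ be the left adjoint of $i^*$ and put $\sP:=i_!\sL$. Then $i^*\sP\simeq\bigoplus_{g\in G}g^*\sL$. Each deck transformation acts trivially on $\pi_2(F)$ and hence is homotopic to the identity, so $i^*\sP\simeq\sL^{\oplus|G|}$. Thus $\sP$ is a twisted representation with $\pi_0\sP\cong\bz[G]$ and $\pi_1\sP=0$.
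\end{example}

\begin{lemma}\label{cells}
Twisted representations are closed under finite sums, shifts and cofibers. For every twisted representation $\sM$ and every $x\in\pi_k\sM$, there is a map $\Sigma^k\sP\rightarrow\sM$ whose image on $\pi_k$ contains $x$.

\begin{proof}
Let $M$ and $M'$ be finite $\KU$-modules. As $\sL$ is invertible, the spectrum of maps $\sL\otimes M\rightarrow\sL\otimes M'$ is the function spectrum $N^{F_+}$, where $N=\Hom_{\KU}(M,M')$. The map $N\rightarrow N^{F_+}$ is an equivalence for $N=\KU$ by Theorem \ref{AH}, and therefore for every finite $N$. So the exact functor $M\mapsto\sL\otimes M$ is fully faithful on finite modules. Its essential image is then closed under finite sums, shifts and cofibers. Since $i^*$ is exact, the first claim follows.

Write $i^*\sM\simeq\sL\otimes M$. The class $x$ gives a map $\Sigma^k\KU\rightarrow M$ and hence a map $\Sigma^k\sL\rightarrow i^*\sM$. Its adjoint is the required map.
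\end{proof}
\end{lemma}

\subsection{Even free representations}
For a twisted representation $\sM$ and $z\in G$ we define the Lefschetz number
$$L(z,\sM):=\tr(z|\pi_0\sM\otimes\bq)-\tr(z|\pi_1\sM\otimes\bq).$$
It is additive in cofiber sequences, and $L(z,\sP)$ is either $0$ or $|G|$.

\begin{proposition}\label{reduction}
For every twisted representation $\sM$ there is a twisted representation $\sE$ with even free fiber such that
$$L(z,\sE)\equiv-L(z,\sM)\pmod{|G|}$$
for all $z\in G$.

\begin{proof}
By Lemma \ref{cells} and finite generation, there is a map
$$\sP^{\oplus s}\oplus\Sigma\sP^{\oplus t}\longrightarrow\sM$$
which is surjective on $\pi_0$ and $\pi_1$. By Bott periodicity it is surjective on all homotopy groups. Let $\sN$ be its homotopy fiber. The groups $\pi_k\sN$ embed into those of the source, so they are torsion-free.

Next choose a map $\Sigma\sP^{\oplus u}\rightarrow\sN$ which is surjective on the odd homotopy groups, and let $\sE$ be its cofiber. The source has no even homotopy. The long exact sequence shows that $\pi_1\sE=0$, and that $\pi_0\sE$ is an extension of a subgroup of $\bz[G]^{\oplus u}$ by $\pi_0\sN$. Hence $\sE$ has even free fiber. By additivity,
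\[L(z,\sE)=(s-t+u)\,L(z,\sP)-L(z,\sM).\qedhere\]
\end{proof}
\end{proposition}

The next statement connects the obstruction class with Section \ref{sec-class}.

\begin{proposition}\label{key}
Let $\sE$ be a twisted representation with even free fiber, and put $\Lambda=\pi_0\sE$. Then
$$\kappa(\Lambda)=\pm\,a\cdot\id_\Lambda\quad\textup{in }\HH^4(G,\End(\Lambda)),$$
where $a\cdot\id_\Lambda$ is the image of $a$ under $\bz\rightarrow\End(\Lambda)$, $1\mapsto\id_\Lambda$.

\begin{proof}
Put $V=\End(\Lambda)$ and $r=\rank\Lambda$. Let $Z\rightarrow BG$ be the pullback of $\tau_{\leq3}Y_\Lambda\rightarrow B\GL(\Lambda)$. Its fiber is $K(V,3)$, and the fundamental class $\varepsilon\in\HH^3(K(V,3),V)$ transgresses to $\kappa(\Lambda)$.

The local system $\sE$ is classified by a map $B\rightarrow Y_\Lambda$, which induces the given homomorphism $G\rightarrow\GL(\Lambda)$ on $\pi_1$. We obtain a map $B\rightarrow Z$ over $BG$. Let $\varphi\colon F\rightarrow K(V,3)$ be the map on fibers.

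Since $i^*\sE\simeq\sL^{\oplus r}$, the composite $F\rightarrow Y_\Lambda$ is homotopic to $F\rightarrow U\rightarrow Y_\Lambda$, where the second map is the $r$-fold direct sum. On $\pi_3$ this second map is $1\mapsto\id_\Lambda$. A change of base path conjugates it by an element of $\GL(\Lambda)$ and so leaves it unchanged. Lemma \ref{line} gives $\varphi^*\varepsilon=\pm\lambda\cdot\id_\Lambda$. By \eqref{transgression} and the naturality of \eqref{serre},
\[\kappa(\Lambda)=\tau(\varphi^*\varepsilon)=\pm\tau(\lambda)\cdot\id_\Lambda=\pm\,a\cdot\id_\Lambda.\qedhere\]
\end{proof}
\end{proposition}

\subsection{The bound}
We write $L(z):=L(z,\sM_\cD)$, so that $L(1)=\chi(\cD)$. For $\cD=\Db(X)$ this is the supertrace of $\rho(z)$ on $\HH^*(X,\bq)$.

\begin{theorem}[Theorem \ref{intro-main}]\label{main}
One has $\chi(\cD)\cdot\ob(\rho)=0$. If $G$ is a $p$-group or has odd order, then also $L(z)\cdot\ob(\rho)=0$ for every central element $z\in G$.

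\begin{proof}
Let $z=1$, or let $z$ and $G$ be as in the second claim. Apply Proposition \ref{reduction} to the twisted representation $\sM_\cD$ of Example \ref{geometric}, and put $\Lambda=\pi_0\sE$. Pushing the identity of Proposition \ref{key} forward along $f\mapsto\tr(zf)$ gives
$$\tr(z|\Lambda)\cdot a=\pm\,c_z(\Lambda).$$
The right side is zero by Proposition \ref{vanishing}. Now $\tr(z|\Lambda)\equiv-L(z)$ modulo $|G|$, and $|G|\cdot a=0$. Hence $L(z)\cdot a=0$.
\end{proof}
\end{theorem}

\subsection{The realization of all orders}
The construction below extends the obstructed involution of \cite{BO23} to every order.

\begin{example}\label{elliptic}
Let $E$ be an elliptic curve, let $g$ be a translation of order $n$, and let $q\colon E\rightarrow E'$ be the quotient by $g$. Since $q$ is a connected cyclic \'etale cover, there is a line bundle $N\in\Pic^0(E')$ and a trivialization $s$ of $q^*N$ with $g^*s=\zeta s$, where $\zeta$ is a primitive $n$-th root of unity. Choose $N_0\in\Pic^0(E')$ with $N_0^{\otimes n}\cong N$.

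Let $Y$ be a smooth projective variety with a surjective morphism $Y\rightarrow E'$ having connected fibers. Then $X=Y\times_{E'}E$ is a smooth projective variety with $\chi(X)=n\chi(Y)$, and $g$ generates a free action of $\bz/n$ on $X$. Let $H$ be the pullback of $N_0$ to $X$. It is canonically $g$-equivariant, so the functors $g^*$ and $-\otimes H$ generate an action of $\bz/n\times\bz$ on $\Db(X)$. Put
$$\Phi:=g^*(-)\otimes H.$$
Through this action $\Phi^n$ is identified with $-\otimes H^{\otimes n}$, and $s$ defines an isomorphism $\theta\colon\id\rightarrow\Phi^n$. The transformation $\theta\Phi$ is multiplication by $s$, while $\Phi\theta$ is multiplication by $g^*s=\zeta s$. For $0<j<n$ the functor $\Phi^j$ moves the skyscraper sheaves, so $\Phi$ has order $n$. By Lemma \ref{cyclic}, the obstruction class of $\langle\Phi\rangle$ has order $n$.
\end{example}

\begin{theorem}[Theorem \ref{intro-sharp}]\label{sharp}
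Let $n\geq1$ and $e$ be integers. There is a smooth projective variety $X$ with $\chi(X)=e$ and a finite subgroup of $\Aut(\Db(X))$ whose obstruction class has order $n$ if and only if $n$ divides $e$. In that case one can take $X$ to be a fourfold and the subgroup to be cyclic of order $n$.

\begin{proof}
The condition is necessary by Theorem \ref{main}. Conversely, write $e/n=3u-8w$ with integers $u,w\geq0$. Let $Y$ be the blow-up of $E'\times\bp^3$ in $u$ points and $w$ smooth plane quartic curves, all lying in distinct fibers over $E'$. One has $\chi(E'\times\bp^3)=0$. Each point adds $3$ to the Euler characteristic, and each curve adds $2\cdot(-4)$. So $\chi(Y)=e/n$, and Example \ref{elliptic} provides $X$.
\end{proof}
\end{theorem}

\section{Categories without Odd Cohomology}\label{sec-even}
The category $\cD$ is still connected and topologically finite, and we keep the notation of Section \ref{sec-order}.

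\subsection{Subgroups of bounded index}
Torsion in $\Ktop_*(\cD)$ is allowed in the first result.

\begin{theorem}[Theorem \ref{intro-index}]\label{index}
Assume that $\Ktop_1(\cD)$ is finite and $\Ktop_0(\cD)$ is infinite. Then there is a constant $J$ such that every finite subgroup of $\Aut(\cD)$ has a normal subgroup of index at most $J$ which lifts to an action.

\begin{proof}
Put $M=\Ktop(\cD)$ and $R=\End_{\KU}(M)$. The group $\pi_0(R)^\times$ acts faithfully on the finitely generated abelian group $\pi_0R$. By Minkowski's theorem, its finite subgroups have order at most some $J$. It thus suffices to prove $\ob(\rho)=0$ when $G$ maps trivially to $\pi_0(R)^\times$.

In that case the map $B\rightarrow B\AUT_{\KU}(M)$ classifying $\sM_\cD$ lifts to the universal cover $W$. One has $\pi_3W=\pi_2R$. The group $A:=\pi_2W=\pi_1R$ is finite, because $M$ has no odd rational homotopy. Let $W'$ be the fiber of $W\rightarrow K(A,2)$.

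Since $\pi_0M$ has positive rank, $\KU$ is a direct summand of $M$. The corresponding matrix entry is a $\KU$-linear map $R\rightarrow\KU$ sending $\id_M$ to $1$. On $\pi_2$ it gives a homomorphism
$$\ell\in\Hom(\pi_2R,\bz)=\HH^3(W',\bz)$$
with $\ell(\beta\cdot\id_M)=1$, where $\beta$ is the Bott element. The class $\ell$ transgresses into $\HH^4(K(A,2),\bz)$. This group is zero, as $\HH_3(K(A,2),\bz)=0$ and $\HH_4(K(A,2),\bz)$ is finite. So $\ell$ is the restriction of a class $y\in\HH^3(W,\bz)$.

By Example \ref{geometric}, the composite $F\rightarrow B\rightarrow W$ factors through the map $U\rightarrow W$ given by tensoring with $M$, up to a deck transformation of $W$. On $\pi_3$ this map sends $1$ to $\beta\cdot\id_M$, an element fixed by all deck transformations. As $U$ is $2$-connected, the map lifts to $W'$. By Lemma \ref{line}, the pullback of $y$ to $F$ is $\pm\lambda$. Hence $\lambda$ lies in the image of $\HH^3(B,\bz)$, and \eqref{serre} and \eqref{transgression} give $a=0$.
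\end{proof}
\end{theorem}

\begin{remark}
The assumption on $\Ktop_1$ cannot be dropped. Example \ref{elliptic} with $Y=E'$ gives obstructed subgroups of every prime order on a fixed elliptic curve $E$.
\end{remark}

\subsection{A lattice criterion}
When $\Ktop(\cD)$ is even free, Proposition \ref{key} applies directly to $\sM_\cD$.

\begin{proposition}\label{summand}
Assume that $\Ktop_1(\cD)=0$ and that $\Lambda=\Ktop_0(\cD)$ is torsion-free.
\begin{enumerate}
\item The rank of every direct summand of the $G$-lattice $\Lambda$ annihilates $\ob(\rho)$.
\item If $G$ has odd order, then $a\cdot\id_\Lambda=0$ in $\HH^4(G,\End(\Lambda))$.
\item If $G$ has prime order and $\ob(\rho)\neq0$, then $\Lambda$ is a projective $\bz[G]$-module.
\end{enumerate}

\begin{proof}
Proposition \ref{key} gives $\kappa(\Lambda)=\pm a\cdot\id_\Lambda$.

(1) Let $\Lambda=\Lambda'\oplus\Lambda''$. By Lemma \ref{additive}, projection to the block $\End(\Lambda')$ gives $\kappa(\Lambda')=\pm a\cdot\id_{\Lambda'}$. Taking traces, we find $\rank(\Lambda')\cdot a=\pm c(\Lambda')$, which is zero by Proposition \ref{vanishing}.

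(2) This follows from Lemma \ref{kappa-zero}~(3).

(3) Suppose first that $|G|$ is odd. The class $a$ generates $\HH^4(G,\bz)$, so the cup product with $a$ is the periodicity isomorphism
$$\hat{\HH}^0(G,\End(\Lambda))\longrightarrow\HH^4(G,\End(\Lambda)).$$
By (2), $\id_\Lambda=\sum_ggfg^{-1}$ for some $f\in\End(\Lambda)$. Then $x\mapsto\sum_gg\otimes f(g^{-1}x)$ is an equivariant section of the action map $\bz[G]\otimes\Lambda\rightarrow\Lambda$, where $G$ acts on the first factor only. Hence $\Lambda$ is projective.

If $|G|=2$, every $G$-lattice is a sum of lattices of rank one and copies of $\bz[G]$ \cite{Re57}. Summands of rank one are excluded by (1).
\end{proof}
\end{proposition}

\begin{corollary}[Corollary \ref{intro-K3}]\label{K3}
Let $\cD$ be the derived category of a K3 surface, or the Kuznetsov component of a cubic or Gushel--Mukai fourfold.
\begin{enumerate}
\item One has $24\cdot\ob(\rho)=0$ for every $\rho\colon G\rightarrow\Aut(\cD)$. In particular, $\rho$ lifts to an action if $|G|$ is prime to $6$.
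\item If an autoequivalence of prime order $p$ does not generate an action, then $p\in\{2,3\}$, the Mukai lattice is a projective $\bz[\bz/p]$-module, and the trace on it is zero.
\end{enumerate}

\begin{proof}
These categories are connected, their $\Ktop_1$ vanishes, and their $\Ktop_0$ is the Mukai lattice, which is free of rank $24$; see \cite{AT14,KP18,Pe22}. So (1) is Theorem \ref{main}. In (2), projectivity is Proposition \ref{summand}~(3). A projective $\bz[\bz/p]$-module becomes free over the local ring $\bz_{(p)}[\bz/p]$. Hence $p$ divides $24$ and a generator has trace zero.
\end{proof}
\end{corollary}

\end{document}
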